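\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Large isoperimetric clusters]{Large isoperimetric clusters in asymptotically flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem of enclosing and separating $k$ prescribed volumes with least area in an asymptotically flat manifold of dimension $n\geq 3$ and positive mass. We show that it has a solution whenever the total volume is large. This holds for every $k$, for all ratios of the volumes, and with no sign condition on the scalar curvature. When the metric decays like $|x|^{2-n}$ and the Euclidean minimizers are standard bubbles, as they are for double and triple bubbles, we also locate the solutions and find the first correction to their area. After rescaling, the compact part of the manifold sits at the center of curvature of a largest bubble. The area saved is a dimensional constant times the mass times the radius of that bubble. Both facts come from a version of Newton's shell theorem for bubble clusters.
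\end{abstract}

\maketitle

\section{Introduction}

In a non-compact manifold, a minimizing sequence for the isoperimetric problem may lose volume to infinity. In an asymptotically flat manifold, positive mass prevents this for large volumes, and it also fixes the position of the solution. The subject of this paper is the corresponding question for clusters of soap bubbles.

The case of one bubble is well understood. H.~Bray \cite{Bray} showed that the centered spheres in Schwarzschild are isoperimetric. M.~Eichmair and J.~Metzger \cite{EM1,EM2} made his comparison quantitative. They deduced that large isoperimetric regions exist and are nearly centered balls when the metric is asymptotic to Schwarzschild of positive mass. For general asymptotics and positive mass, existence is due to A.~Carlotto, O.~Chodosh, and M.~Eichmair \cite[Theorem 1.12]{CCE}. In dimension three the solutions were identified by O.~Chodosh, M.~Eichmair, Y.~Shi, and H.~Yu \cite{CESY} and by H.~Yu \cite{Yu}; see \cite{AFn} for higher dimensions. The idea of reading off the mass from the isoperimetric deficit of large regions is G.~Huisken's \cite{Huisken}; see also \cite{FST}.

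For $k\geq2$ bubbles, F.~Almgren \cite{Almgren} proved that minimizers exist in $\R^n$. J.~Sullivan conjectured that for $k\leq n+1$ they are the standard bubbles, whose definition we recall in Section~\ref{sec:def}. This was proved for double bubbles in \cite{HMRR,Reichardt}, and for $k\leq\min\{4,n\}$ by E.~Milman and J.~Neeman \cite{MN}. Proofs of the full conjecture have appeared in the recent preprints \cite{Sul1,Sul2}. In curved spaces much less is known. G.~Di Matteo and A.~Malchiodi \cite{DM} constructed small stationary double bubbles. R.~Resende \cite{Resende} obtained minimizers in manifolds of bounded geometry in a generalized sense, which allows parts of the cluster to lie at infinity. To our knowledge, neither the existence nor the position of large minimizing clusters in manifolds of positive mass has been determined, even for double bubbles in Schwarzschild.

For $V\in[0,\infty)^k$ we write $|V|=V_1+\dots+V_k$. We denote by $I_g(V)$ the infimum of the areas of clusters in $(M,g)$ whose chambers have volumes $V_1,\dots,V_k$, and by $I(V)$ the same quantity in $\R^n$. A cluster that attains the infimum is called isoperimetric. Our first result settles the existence question.

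\begin{theorem}\label{thm:exist}
Let $(M,g)$ be asymptotically flat of dimension $n\geq3$, order $\tau>\frac{n-2}{2}$, and mass $m>0$, in the sense of Definition~\ref{def:AF}. For every $k\geq 1$ there is $V_0>0$ such that $I_g(V)$ is attained for all $V\in[0,\infty)^k$ with $|V|\geq V_0$.
\end{theorem}

A ball has an obvious center, but a cluster does not. It is therefore not clear in advance where a large cluster should sit. We describe its position by its \emph{blow-down}: the part of the cluster that lies in the chart at infinity, scaled by $|V|^{-1/n}$.

Each chamber of a standard bubble meets the exterior along part of a round sphere, which we call its outer sphere. Let $R(V)$ be the radius of the outer sphere of a chamber of largest volume in the standard bubble with volumes $V$. Let $\omega$ be the area of the unit sphere in $\R^n$.

\begin{theorem}\label{thm:standard}
Let $(M,g)$ be asymptotically flat of order $n-2$ and mass $m\in\R$, and let $k\leq\min\{4,n\}$. As $|V|\to\infty$, uniformly in the ratios of the volumes,
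\begin{equation}\label{eq:expansion}
I_g(V)=I(V)-\tfrac{(n-1)\omega}{2}\max\{m,0\}\,R(V)+o(R(V)).
\end{equation}
Suppose that $m>0$, and consider isoperimetric clusters whose total volumes tend to infinity. A subsequence of their blow-downs converges in $L^1$ to a standard bubble, possibly with fewer chambers. The origin is the center of the outer sphere of one of its chambers of largest volume.
\end{theorem}

The restriction on $k$ is used only to know that Euclidean minimizers are standard. Given \cite{Sul1,Sul2}, the theorem holds for all $k\leq n+1$ with the same proof. The following special case shows that the symmetric position need not be the best one.

\begin{corollary}
Let $(M,g)$ be as in Theorem~\ref{thm:standard}, with $n=3$ and $m>0$. As $R\to\infty$, the least area that encloses and separates two volumes $\frac{9\pi}{8}R^3$ is
\[
\tfrac{27\pi}{4}R^2-4\pi mR+o(R).
\]
After scaling by $R^{-1}$, minimizers subconverge to a standard double bubble whose flat wall is at distance $\frac12$ from the origin.
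\end{corollary}

For large $k$ the Euclidean minimizers are not known, but their position in $M$ can still be described. For a cluster $F$ in $\R^n$ with interface $\Sigma(F)$ and unit normal $\nu$, define its \emph{potential} by
\begin{equation}\label{eq:potential}
\begin{split}
\varphi_F(\xi)&=\frac{1}{2(n-1)\omega}\int_{\Sigma(F)}K(x-\xi,\nu)\,d\HH^{n-1}(x),\\
K(x,\nu)&=\frac{n\langle x,\nu\rangle^2-|x|^2}{|x|^n}.
\end{split}
\end{equation}

\begin{theorem}\label{thm:general}
Let $(M,g)$ be asymptotic to Schwarzschild of mass $m>0$, and let $k\geq1$. Consider isoperimetric clusters whose total volumes tend to infinity. A subsequence of their blow-downs converges in $L^1$ to a Euclidean isoperimetric cluster $E$. The potential $\varphi_E$ attains its maximum at the origin, and the origin lies in the interior of a chamber of positive pressure.
\end{theorem}

In both theorems, if $m>0$ and the ratios of the volumes stay bounded, then a single chamber contains the compact part of $M$; see Proposition~\ref{prop:contain}. We make no claim about uniqueness of minimizers, and we determine their position only for decay of order $n-2$.

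We work in a volume-preserving chart, an idea that goes back to \cite{Bray}. In such a chart the volume constraints are Euclidean, so the large pressures of small chambers never enter the estimates. As in \cite{EM1}, centering results from a gain in area of order $m|V|^{1/n}$ that exceeds all errors. Two further ingredients are needed for clusters. The first is the potential $\varphi_F$, which measures this gain. We show that its maximum is positive for every Euclidean minimizer, and that it is a maximum of explicit quadratic functions for a standard bubble. The second is a way of attaching a cluster of any smaller size to a large one at a definite gain in area. It uses no regularity theory for the large cluster, so it is uniform in the ratios of the volumes.

\subsection*{Structure of this paper}
Section~\ref{sec:def} fixes notation and states the results that we quote. In Section~\ref{sec:chart} we construct the chart and show how the mass appears in it. Section~\ref{sec:sequences} treats minimizing sequences, and Section~\ref{sec:potential} treats the potential. Theorem~\ref{thm:exist} is proved in Section~\ref{sec:exist}, and Theorems~\ref{thm:standard} and~\ref{thm:general} in Section~\ref{sec:center}. Appendix~\ref{app:integrals} contains a convergence lemma for singular integrals. In Appendix~\ref{app:holder} we prove that $I_g$ is uniformly H\"older continuous.

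\section{Definitions and notation}\label{sec:def}

Throughout, $n\geq3$ and $k\geq 1$ are fixed, and $\alpha=\frac{n-1}{n}$. For vectors of volumes, $|\cdot|$ is the $\ell^1$-norm. We write $u=O_l(r^{s})$ if $|\partial^iu|\leq Cr^{s-i}$ for $0\leq i\leq l$. In arguments with sequences, the positive constants $c$ and $C$ do not depend on the index.

\begin{definition}\label{def:AF}
Let $(M,g)$ be a smooth, connected, complete Riemannian $n$-manifold, possibly with compact boundary. It is asymptotically flat of order $\tau>\frac{n-2}2$ if its scalar curvature is integrable and the complement of a compact set is diffeomorphic to $\{y\in\R^n:|y|>1\}$, with
\[
g_{ab}=\delta_{ab}+\sigma_{ab},\qquad \sigma=O_2(|y|^{-\tau}).
\]
Its mass is
\[
m=\frac1{2(n-1)\omega}\lim_{r\to\infty}\int_{|y|=r}(\partial_b\sigma_{ab}-\partial_a\sigma_{bb})\frac{y_a}{r}.
\]
It is asymptotic to Schwarzschild if $\tau=n-2$ and $\sigma=\frac{2m}{n-2}|y|^{2-n}\delta+o(|y|^{2-n})$.
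\end{definition}

From now on $(M,g)$ is asymptotically flat, and we may assume that $\tau\leq n-2$. No sign of $m$ is assumed unless it is stated. In particular, $M=\R^n$ is allowed.

A \emph{cluster} is a tuple $E=(E_1,\dots,E_k)$ of disjoint Borel sets of finite volume and finite perimeter. These chambers may be empty or disconnected. Perimeter $P_g$ is measured in the interior of $M$, so contact with $\partial M$ is free. We set $E_0=M\setminus\bigcup_{i\geq1}E_i$ and
\begin{gather*}
\Vol(E)=(|E_1|,\dots,|E_k|),\qquad \Sigma(E)=\bigcup_{i}\partial^*E_i,\\
A_g(E)=\HH_g(\Sigma(E))=\frac12\sum_{i=0}^kP_g(E_i).
\end{gather*}
Here $\HH_g$ is $(n-1)$-dimensional Hausdorff measure. We omit the subscript for the Euclidean metric. Note that $I(tV)=t^\alpha I(V)$. Our reference for sets of finite perimeter is \cite{Maggi}.

At $\HH_g$-almost every interior point outside $\Sigma(E)$, one of $E_0,\dots,E_k$ has density one. For a set $D$, let $D^+$ be the set of points where $D$ does not have density zero. Given clusters $E$ and $F$, put $D=F_1\cup\dots\cup F_k$. We \emph{lay $F$ over $E$} by forming the cluster $G$ with chambers $G_i=F_i\cup(E_i\setminus D)$. Up to a null set, $\Sigma(G)\subset\Sigma(F)\cup(\Sigma(E)\setminus D^+)$. Hence
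\begin{equation}\label{eq:overlay}
A_g(G)\leq A_g(E)+A_g(F)-\HH_g(\Sigma(E)\cap D^+).
\end{equation}

Euclidean clusters $F^j$ converge \emph{strongly} to $F$ if their chambers converge in $L^1$ and $A(F^j)\to A(F)$. By lower semicontinuity we then have $P(F^j_i)\to P(F_i)$ for each $i=0,\dots,k$. Moreover, if $|z_j|\to\infty$, the area of $F^j+z_j$ in any fixed ball tends to zero.

For every $V$ there is an isoperimetric cluster $F$ in $\R^n$, and every such cluster is bounded; see \cite{Almgren} or \cite[Theorem 29.1]{Maggi}. By the Lagrange multiplier rule, its non-empty chambers have \emph{pressures} $p_i$ such that
\begin{equation}\label{eq:stationary}
\int_{\Sigma(F)}\dv_\Sigma X=\sum_{i\geq 1} p_i\int_{F_i}\dv X\qquad\text{for all }X\in C^\infty(\R^n;\R^n).
\end{equation}
We put $p_0=0$. By \eqref{eq:stationary}, $\Sigma(F)$ has bounded generalized mean curvature. The monotonicity formula gives
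\begin{equation}\label{eq:lower}
\HH(\Sigma(F)\cap B(\xi,s))\geq cs^{n-1}\qquad\text{for $\xi\in\overline{\Sigma(F)}$ and small $s$}.
\end{equation}
Thus $\overline{\Sigma(F)}$ is a Lebesgue null set. We take each $F_i$ to be a union of components of its complement, and so to be open.

For $k\leq n+1$, take $k+1$ equidistant points on $\mathbb S^n$ and their Voronoi cells. A \emph{standard bubble} is the image of these cells under a stereographic projection from an interior point of one of them, followed by a similarity of $\R^n$.

\begin{theorem}[{\cite[Theorem 1.13]{MN}, \cite{Montesinos}}]\label{thm:MN}
If $k\leq\min\{4,n\}$, the non-empty chambers of an isoperimetric cluster in $\R^n$ form a standard bubble. A standard bubble is determined up to isometry by its volumes.
\end{theorem}

Finally, bounded sets $D\subset M$ satisfy
\begin{equation}\label{eq:isop}
P_g(D)\geq c|D|^\alpha.
\end{equation}
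This follows from the Sobolev inequality outside a Euclidean ball and the Poincar\'e inequality on a compact connected region; cf.\ \cite[Section 2]{EM1}.

\section{The mass in a volume-preserving chart}\label{sec:chart}

\begin{lemma}\label{lem:chart}
There is a chart at infinity $x=y+\zeta(y)$, with $\zeta=O_2(r^{1-\tau})$, in which $\det g=1$. In this chart $g=\delta+O_1(r^{-\tau})$. With $\gamma_{ab}=\sigma_{ab}-\partial_a\zeta_b-\partial_b\zeta_a$, we have
\begin{equation}\label{eq:gamma}
g(x)=\delta+\gamma(x)+O(|x|^{-2\tau}),\qquad \tr\gamma=O(|x|^{-2\tau}).
\end{equation}
\end{lemma}

\begin{proof}
Let $J=\sqrt{\det(\delta+\sigma)}$. For $y=r\theta$ with $r>2$ and $|\theta|=1$, let $x=s\theta$, where
\[
s^n=r^n+n\int_2^r(J(t\theta)-1)\,t^{n-1}dt.
\]
Then $s^{n-1}\partial_rs=Jr^{n-1}$. So $y\mapsto x$ is a diffeomorphism of $\{r>2\}$, and $dx$ is the volume element of $g$. The integral is $O_2(r^{n-\tau})$, which gives the bound on $\zeta$. The new components of the metric are $L^T(\delta+\sigma(y))L$ with $L=(\mathrm{Id}+D\zeta(y))^{-1}$. Replacing $y$ by $x$ in $\sigma$ and $D\zeta$ causes an error $O(r^{-2\tau})$. This proves the expansion of $g$. The bound on the trace follows from $\det g=1$.
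\end{proof}

We use the chart $x$ from now on. The rescaled transition maps tend to the identity in $C^1_{loc}(\R^n\setminus\{0\})$ and have bounded Jacobians, so $L^1$-limits of blow-downs are the same in both charts. Fix a large $r_0$. For $r\geq r_0$, let $B_r\subset M$ be the compact region bounded by $\{|x|=r\}$.

Since $\det g=1$, a hypersurface with Euclidean unit normal $\nu$ has area element
\begin{equation}\label{eq:psi}
\begin{split}
d\HH_g&=(1+\psi(x,\nu))\,d\HH,\\
\psi(x,\nu)&=\sqrt{g^{ab}\nu_a\nu_b}-1=-\tfrac12\gamma(\nu,\nu)+o(|x|^{2-n}).
\end{split}
\end{equation}
Here we used $2\tau>n-2$. The function $\psi$ may be much larger than $|x|^{2-n}$, but its average over rotations is determined by the mass.

\begin{lemma}\label{lem:average}
Let $dQ$ be the Haar probability measure on $SO(n)$. Then
\[
\bar\psi(x,\nu):=\int\psi(Qx,Q\nu)\,dQ=-\frac m2K(x,\nu)+o(|x|^{2-n}).
\]
\end{lemma}

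\begin{proof}
The rotational averages of $\sigma$ and $\zeta$ have the form $u(r)\delta+w(r)\,\theta\otimes\theta$ and $z(r)\theta$. Averaging does not change the flux integrals that define $m$. For the averaged tensor their integrand is $(n-1)(w/r-u')$. Thus
\[
w-ru'=(2m+o(1))r^{2-n}.
\]
The average of $\gamma$ is $-a(\delta-\theta\otimes\theta)+b\,\theta\otimes\theta$, where $a=2z/r-u$ and $b=u+w-2z'$. Hence $b+(ra)'=w-ru'$. By \eqref{eq:gamma}, $b=(n-1)a+o(r^{2-n})$. It follows that $(r^na)'=(2m+o(1))r$, and so $a=(m+o(1))r^{2-n}$. Therefore the average of $\gamma$ is $mr^{2-n}(n\,\theta\otimes\theta-\delta)+o(r^{2-n})$. Now use \eqref{eq:psi}.
\end{proof}

\begin{lemma}\label{lem:h}
Let $\tau=n-2$ and $\lambda_j\to\infty$. A subsequence of $\lambda_j^{n-2}\gamma(\lambda_j\,\cdot)$ converges locally uniformly on $\R^n\setminus\{0\}$ to a trace-free tensor $h$ with $|h|\leq C|x|^{2-n}$. The rotational average of $h(\nu,\nu)$ is $mK$, and
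\begin{equation}\label{eq:pointmass}
\int\langle h,D^2f\rangle=2(n-1)\omega m\,f(0)\qquad\text{for all }f\in C_c^\infty(\R^n).
\end{equation}
If $(M,g)$ is asymptotic to Schwarzschild, then $h(\nu,\nu)=mK$.
\end{lemma}

\begin{proof}
The existence of $h$, and its trace, size, and average, follow from the Arzel\`a--Ascoli theorem and Lemmas~\ref{lem:chart} and~\ref{lem:average}.

To prove \eqref{eq:pointmass}, assume first that $f$ is constant on $B(0,2\eps)$. The tensor $T=D^2f-(\Delta f)\delta$ is divergence-free and vanishes near the origin. So the terms involving $\zeta$ drop out, and
\[
\int\langle h,D^2f\rangle=\int\langle h,T\rangle=\lim_j\int\langle\lambda_j^{n-2}\sigma(\lambda_j\,\cdot),T\rangle.
\]
Let $Y_a=\partial_b\sigma_{ab}-\partial_a\sigma_{bb}$. After two integrations by parts, the last integral becomes
\[
f(0)\int_{|y|=\eps\lambda_j}\langle Y,\theta\rangle+\int_{|y|>\eps\lambda_j}f(y/\lambda_j)\dv Y.
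\]
The function $\dv Y$ differs from the scalar curvature by $O(r^{2-2n})$, so it is integrable. This gives \eqref{eq:pointmass}. A general $f$ can be made equal to $f(0)$ near the origin by a modification in $B(0,\eps)$ that changes $D^2f$ by $O(\eps^{-1})$. This changes the left side of \eqref{eq:pointmass} by $O(\eps)$.

In the Schwarzschild case, the rescalings of $\sigma$ and, by its construction, of $\zeta$ converge locally uniformly to rotationally invariant limits. Hence $h$ equals its average.
\end{proof}

\section{The behavior of minimizing sequences}\label{sec:sequences}

Continuity of the multi-isoperimetric profile is studied in \cite{Resende}. We need the following uniform version, which is proved in Appendix~\ref{app:holder}.

\begin{lemma}\label{lem:holder}
We have $|I_g(V)-I_g(V')|\leq C|V-V'|^\alpha$ for all $V,V'\in[0,\infty)^k$.
\end{lemma}

Lay a distant translate of a Euclidean minimizer over a given cluster in $M$. The volume that is covered tends to zero with the distance. So \eqref{eq:overlay} and Lemma~\ref{lem:holder} give
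\begin{equation}\label{eq:subadd}
I_g(U+W)\leq I_g(U)+I(W).
\end{equation}
In particular, $I_g\leq I$.

For a cluster $E$ in $M$, let $\hat E$ be the Euclidean cluster with chambers $E_i\setminus B_{r_0}$. For a Euclidean cluster $F$, let $\check F$ be the cluster in $M$ with chambers $F_i\cap\{|x|>r_0\}$. We say that $F$ has \emph{area growth $\Theta$} if $\HH(\Sigma(F)\cap B(z,r))\leq\Theta r^{n-1}$ for all $z\in\R^n$ and $r>0$. For such $F$,
\begin{equation}\label{eq:transplant}
\begin{split}
\Vol(\check F)&=\Vol(F)+O(1),\\
A_g(\check F)&=A(F)+\int_{\Sigma(F)\cap\{|x|>r_0\}}\psi\,d\HH+O(1),
\end{split}
\end{equation}
with errors depending only on $\Theta$ and $(M,g)$.

\begin{lemma}\label{lem:growth}
There is $\Theta$ such that all Euclidean isoperimetric clusters, and all $\hat E$ with $E$ isoperimetric in $M$, have area growth $\Theta$. Moreover, for such $E$, \eqref{eq:transplant} holds with $F=\hat E$ and with $E$ in place of $\check F$.
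\end{lemma}

\begin{proof}
Remove a bounded open set $D$ of finite perimeter from all chambers of an isoperimetric cluster $E$. Lemma~\ref{lem:holder} gives
\[
\HH_g(\Sigma(E)\cap D)\leq P_g(D)+C|D|^\alpha.
\]
Apply this to balls in $\R^n$, to $B(z,r)\cap\{|x|>r_0\}$, and to the interior of $B_{2r_0}$.
\end{proof}

The next lemma is a form of Almgren's volume-fixing argument \cite{Almgren}. It says that the volumes of large chambers can be changed at a negligible cost.

\begin{lemma}\label{lem:adjust}
Let $\lambda_j\to\infty$ and $z_j\in\R^n$. Let $E^j$ be clusters in $M$ with $A_g(E^j)=O(\lambda_j^{n-1})$, and suppose that $\lambda_j^{-1}\hat E^j-z_j$ converges in $L^1_{loc}$ to a cluster $E$. Let $a^j\in\R^k$ satisfy $|a^j|=o(\lambda_j^n)$, with $a_i^j=0$ whenever $|E_i|=0$. Then
\[
I_g(\Vol(E^j)+a^j)\leq A_g(E^j)+o(|a^j|^\alpha).
\]
\end{lemma}

\begin{proof}
It suffices to argue along a subsequence with $a^j\neq0$, $a^j/|a^j|\to b$, and $-z_j\to q\in\R^n\cup\{\infty\}$. Consider the functionals $X\mapsto\int_{E_i}\dv X$, for $i\geq1$ with $|E_i|>0$, on vector fields compactly supported in $\R^n\setminus\{q\}$. They are linearly independent. Indeed, a relation would make $\sum c_i1_{E_i}$ constant, and hence zero. So there is such a field $X$ with $\int_{E_i}\dv X=b_i$ for all $i\geq 1$.

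In the coordinates $x/\lambda_j-z_j$, move $E^j$ by the flow of $X$ for time $t_j=|a^j|\lambda_j^{-n}\to0$. By the $L^1_{loc}$-convergence, the volume vector changes by $\lambda_j^nt_j(b+o(1))=a^j+o(|a^j|)$. The rescaled metrics converge to $\delta$ in $C^1$ on the support of $X$. So the area changes by
\[
O(t_j\lambda_j^{n-1})=O(|a^j|/\lambda_j)=o(|a^j|^\alpha).
\]
Lemma~\ref{lem:holder} removes the remaining error in the volumes.
\end{proof}

\begin{lemma}\label{lem:strict}
If $U,W\neq0$, then $I(U+W)<I(U)+I(W)$.
\end{lemma}

\begin{proof}
Let $E$ and $F$ be Euclidean minimizers for $U$ and $W$. Let $D$ and $D'$ be the unions of their chambers. The function $z\mapsto|D\cap(D'+z)|$ is continuous, compactly supported, and not identically zero. So there is a convergent sequence $z_j$ along which its values $\mu_j$ are positive and tend to zero. With $D_j'=D'+z_j$,
\[
c\mu_j^\alpha\leq P(D\cap D_j')\leq\HH(\partial^*D\cap (D_j')^+)+\HH(\partial^*D_j'\cap D^+).
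\]
By \eqref{eq:overlay}, laying one of $E$ and $F+z_j$ over the other gives a cluster $G^j$ with
\[
A(G^j)\leq I(U)+I(W)-\tfrac c2\mu_j^\alpha,\qquad |U+W-\Vol(G^j)|=\mu_j.
\]
These clusters converge to one with volumes $U+W$. By scale invariance, Lemma~\ref{lem:adjust} applies in $\R^n$ and gives $I(U+W)\leq A(G^j)+o(\mu_j^\alpha)$.
\end{proof}

The following decomposition is of a standard type; cf.\ \cite{RR,Resende}.

\begin{proposition}\label{prop:split}
\begin{enumerate}
\item[(a)] Every $V$ can be written as $U+W$ with $U,W\in[0,\infty)^k$, where $I_g(U)$ is attained and $I_g(V)=I_g(U)+I(W)$.
\item[(b)] Let $F^j$ be Euclidean clusters with $\Vol(F^j)\to v\neq0$ and $A(F^j)\to I(v)$. After translations, a subsequence converges strongly to an isoperimetric cluster.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E^j$ be clusters in $M$ with $\Vol(E^j)\to V$ and $A_g(E^j)\to I_g(V)$. We may assume that $E^j\to E$ in $L^1_{loc}$. Put $U=\Vol(E)$, $W=V-U$, and $\eps(r)=|M\setminus(B_r\cup E_0)|$.

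Fix a large $r$. By the coarea formula there are $r_j\in(r,r+1)$ such that $\{|x|=r_j\}$ meets the chambers of $E^j$ in area at most $C\eps(r)+o(1)$. The part of $E^j$ outside $B_{r_j}$ has volumes within $\eps(r)+o(1)$ of $W$. Regarding it as a Euclidean cluster, we obtain
\[
\liminf_j\HH_g(\Sigma(E^j)\setminus B_r)\geq(1-Cr^{-\tau})(I(W)-C\eps(r)^\alpha)-C\eps(r).
\]
Use lower semicontinuity inside $B_r$ and let $r\to\infty$. Together with \eqref{eq:subadd}, this gives
\[
I_g(V)\geq A_g(E)+I(W)\geq I_g(U)+I(W)\geq I_g(V).
\]
So equality holds throughout, which proves (a).

For (b), let $D^j$ be the union of the chambers of $F^j$. Summing the Sobolev inequality over a tiling by unit cubes $Q$ gives
\[
|D^j|\leq C\sup_Q|D^j\cap Q|^{1/n}\,(P(D^j)+|D^j|).
\]
Hence, after translations, the local limit has $U\neq0$. By the first part of the proof and Lemma~\ref{lem:strict}, $W=0$. Thus neither volume nor area is lost in the limit.
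\end{proof}

\begin{corollary}\label{cor:blowdown}
Let $E^j$ be isoperimetric clusters in $M$ with volumes $U^j$, and suppose that $\lambda_j=|U^j|^{1/n}\to\infty$. Then $I_g(U^j)=I(U^j)+o(\lambda_j^{n-1})$. Along a subsequence, there are $z_j\in\R^n$ such that $\lambda_j^{-1}\hat E^j-z_j$ converges strongly to a Euclidean isoperimetric cluster.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:growth}, the area of $E^j$ in each fixed $B_r$ is bounded. Outside $B_r$ we have $|\psi|\leq Cr^{-\tau}$. Since $A_g(E^j)\leq I(U^j)=O(\lambda_j^{n-1})$, it follows that $A(\hat E^j)=A_g(E^j)+o(\lambda_j^{n-1})$. On the other hand, $A(\hat E^j)\geq I(U^j)-C$ by Lemma~\ref{lem:holder}. This proves the first claim. The second follows from Proposition~\ref{prop:split}(b).
\end{proof}

\section{A shell theorem for bubble clusters}\label{sec:potential}

Let $F$ be a non-empty isoperimetric cluster in $\R^n$. By Lemmas~\ref{lem:growth} and~\ref{lem:integrals}, its potential \eqref{eq:potential} is continuous and tends to zero at infinity.

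\begin{proposition}\label{prop:potential}
In the sense of distributions,
\begin{equation}\label{eq:laplace}
\Delta\varphi_F=\mu:=\HH|_{\Sigma(F)}-\frac n{n-1}\sum_ip_i1_{F_i}.
\end{equation}
The maximum of $\varphi_F$ is positive. It is attained only in chambers of positive pressure.
\end{proposition}

\begin{proof}
Write $\Sigma=\Sigma(F)$, $r=|x-\xi|$, and $\theta=(x-\xi)/r$. Insert $X=(r^2+\eps^2)^{(2-n)/2}(x-\xi)$ in \eqref{eq:stationary} and let $\eps\to0$. Dominated convergence gives
\[
\int_\Sigma\bigl(1+(n-2)\langle\theta,\nu\rangle^2\bigr)r^{2-n}=2\sum_ip_i\int_{F_i}r^{2-n}.
\]
We use this to eliminate $\langle\theta,\nu\rangle^2$ from \eqref{eq:potential}, and find
\[
\varphi_F(\xi)=-\frac1{(n-2)\omega}\int|x-\xi|^{2-n}d\mu(x).
\]
This proves \eqref{eq:laplace}. The choice $X=x$ in \eqref{eq:stationary} shows that $\mu(\R^n)=0$.

Let $\xi\in\overline\Sigma$. By \eqref{eq:lower}, $\mu(B(\xi,s))\geq cs^{n-1}-Cs^n>0$ for small $s$. The mean of $\varphi_F$ over $\partial B(\xi,t)$ equals
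\[
\varphi_F(\xi)+\int_0^t\frac{\mu(B(\xi,s))}{\omega s^{n-1}}\,ds.
\]
Hence no point of $\overline\Sigma$ is a local maximum of $\varphi_F$.

Suppose that $\varphi_F\leq0$ everywhere. Let $B$ be the smallest closed ball about the origin that contains $\overline\Sigma$. It contains the support of $\mu$. Since $\mu(\R^n)=0$, the mean of $\varphi_F$ over every larger concentric sphere is zero. So $\varphi_F=0$ outside $B$, and by continuity on $\partial B$. A point of $\overline\Sigma\cap\partial B$ is then a maximum, a contradiction. Thus the maximum is positive, and it is attained.

A maximum point lies in a component $O$ of $\R^n\setminus\overline\Sigma$, and $O\subset F_i$ for some $i\geq0$. If $p_i\leq0$, then $\varphi_F$ is subharmonic on $O$ and hence constant there. The maximum is then also attained on $\partial O\subset\overline\Sigma$, which is impossible.
\end{proof}

For a standard bubble the potential vanishes outside the cluster, and in each chamber it agrees with the potential of a single ball. For one ball, the pairing of the function $R^2-|x|^2$ with the linearized scalar curvature is familiar from the work of P.~Miao and L.-F.~Tam \cite{MT}. The description of standard bubbles by quadratic functions is the spherical Voronoi representation of \cite{MN}.

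\begin{proposition}\label{prop:shell}
Suppose that $F$ is a standard bubble with outer spheres $\partial B(c_i,R_i)$. Then
\begin{equation}\label{eq:shell}
\varphi_F(x)=\max\Bigl\{0,\ \max_i\frac{R_i^2-|x-c_i|^2}{2R_i}\Bigr\}.
\end{equation}
Its maximum is $\frac12R(\Vol F)$. It is attained exactly at the points $c_i$ for which $F_i$ has largest volume. For every tensor $h$ as in Lemma~\ref{lem:h},
\begin{equation}\label{eq:gain}
\frac12\int_{\Sigma(F)}h(\nu,\nu)=(n-1)\omega m\,\varphi_F(0).
\end{equation}
\end{proposition}

\begin{proof}
We discard empty chambers. Let $P_0,\dots,P_k\in\mathbb S^n$ be the defining points, at mutual distance $d$. Up to a similarity, the pole is $e_{n+1}$, it lies in the cell of $P_0$, and the inverse of the projection is $x\mapsto(2x,|x|^2-1)/(|x|^2+1)$. Write $(P_i-P_0)/d=(b_i,-\kappa_i)$ and
\[
\ell_i(x)=\langle b_i,x\rangle-\tfrac{\kappa_i}2(|x|^2-1).
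\]
Then $\ell_0=0$, we have $\kappa_i>0$ for $i\geq1$, and $F_i$ is the set where $\ell_i$ exceeds all other $\ell_j$. For $i\neq j$ we have $|b_i-b_j|^2+(\kappa_i-\kappa_j)^2=1$, and therefore
\begin{equation}\label{eq:eikonal}
|\nabla(\ell_i-\ell_j)|^2+2(\kappa_i-\kappa_j)(\ell_i-\ell_j)=1.
\end{equation}
These properties, and $D^2\ell_i=-\kappa_i\delta$, persist under similarities if $\ell_i$ is scaled like a length. Taking $j=0$ in \eqref{eq:eikonal} shows that $\ell_i=(R_i^2-|x-c_i|^2)/(2R_i)$ with $R_i=1/\kappa_i$.

Let $f=\max_{i\geq0}\ell_i$. This is a compactly supported Lipschitz function. By \eqref{eq:eikonal}, its gradient jumps by exactly the unit normal across each interface. Hence
\begin{equation}\label{eq:hessian}
D^2f=\nu\otimes\nu\;\HH|_{\Sigma(F)}-\sum_i\kappa_i1_{F_i}\,\delta.
\end{equation}
The tensor $D^2f-(\Delta f)\delta$ is divergence-free. By \eqref{eq:hessian}, this statement is \eqref{eq:stationary} with $p_i=(n-1)\kappa_i$. Taking the trace of \eqref{eq:hessian} and comparing with \eqref{eq:laplace}, we see that $f-\varphi_F$ is harmonic. It tends to zero at infinity, so \eqref{eq:shell} follows.

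By \eqref{eq:shell}, the maximum of $\varphi_F$ is $\frac12\max_iR_i$, and it is attained exactly at the corresponding centers. For $i,j\geq1$, the reflection of $\mathbb S^n$ that exchanges $P_i$ and $P_j$ exchanges their cells. In $\R^n$ it is the inversion in $\{\ell_i=\ell_j\}$. If $R_i=R_j$, this is a Euclidean reflection, and $|F_i|=|F_j|$. If $R_i>R_j$, then $F_j$ lies in the ball $\{\ell_j>\ell_i\}$, where the inversion expands volume. So $|F_i|>|F_j|$. Thus the largest radii belong to the largest chambers.

Finally, apply \eqref{eq:pointmass} to a mollification $f*\eta_\eps$. Since $h$ is trace-free, \eqref{eq:hessian} gives
\[
\int\eta_\eps(\xi)\Bigl(\int_{\Sigma(F)+\xi}h(\nu,\nu)\Bigr)d\xi=2(n-1)\omega m\,(f*\eta_\eps)(0).
\]
The inner integral is continuous in $\xi$ by Lemma~\ref{lem:integrals}. Letting $\eps\to0$ gives \eqref{eq:gain}.
\end{proof}

\section{Large isoperimetric clusters exist}\label{sec:exist}

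We first compare $I_g$ with the Euclidean profile.

\begin{proposition}\label{prop:upper}
Suppose that $\lambda_j=|V^j|^{1/n}\to\infty$, and let $F^j$ be Euclidean minimizers with volumes $V^j$. Along a subsequence, $\lambda_j^{-1}\max\varphi_{F^j}$ converges to $\max\varphi_F>0$, where $F$ is a Euclidean minimizer with volumes $\lim_j\lambda_j^{-n}V^j$. Moreover,
\[
I_g(V^j)\leq I(V^j)-(n-1)\omega m\,\lambda_j\max\varphi_F+o(\lambda_j).
\]
In particular, if $m>0$, then $I(V)-I_g(V)\to\infty$ as $|V|\to\infty$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:split}(b), we may translate and pass to a subsequence so that $\lambda_j^{-1}F^j\to F$ strongly. We may also assume that $\varphi_F$ attains its maximum at the origin. This maximum is positive by Proposition~\ref{prop:potential}.

Apply Lemma~\ref{lem:integrals} to translates. It shows that the potential of $\lambda_j^{-1}F^j$ at $\xi_j$ tends to $\varphi_F(\xi)$ if $\xi_j\to\xi$, and to zero if $|\xi_j|\to\infty$. So the maxima converge. Since the potential scales like a length, this is the first claim.

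For each $Q\in SO(n)$, transplant $QF^j$ to $M$. Use \eqref{eq:transplant} and Lemma~\ref{lem:holder}, and average over $Q$. This gives
\[
I_g(V^j)\leq I(V^j)+\int_{\Sigma(F^j)\cap\{|x|>r_0\}}\bar\psi\,d\HH+O(1).
\]
By Lemmas~\ref{lem:average} and~\ref{lem:integrals}, the integral is $-(n-1)\omega m\lambda_j\varphi_F(0)+o(\lambda_j)$.
\end{proof}

Next we show that a cluster at infinity is better attached to a large cluster in $M$. Note that $|W^j|$ may tend to zero in the following statement.

\begin{proposition}\label{prop:attach}
Suppose that $I_g(U^j)$ is attained, that $|U^j|\to\infty$, and that $0<|W^j|\leq|U^j|$. There is $c>0$ such that, along a subsequence,
\[
I_g(U^j+W^j)\leq I_g(U^j)+I(W^j)-c|W^j|^\alpha.
\]
\end{proposition}

\begin{proof}
Put $\lambda_j=|U^j|^{1/n}$ and $\rho_j=|W^j|^{1/n}$. We pass to subsequences freely. If $\rho_j/\lambda_j$ has a positive limit, the claim follows from $I_g\leq I$, Lemma~\ref{lem:strict}, the continuity of $I$, and Corollary~\ref{cor:blowdown}. So assume that $\rho_j=o(\lambda_j)$.

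Let $E^j$ attain $I_g(U^j)$. By Corollary~\ref{cor:blowdown}, there are maps $\pi_j(x)=x/\lambda_j-z_j$ such that $\pi_j(\hat E^j)$ converges strongly to a Euclidean minimizer $E$. We may assume that $\pi_j(0)\to q\in\R^n\cup\{\infty\}$. Call $i\geq1$ \emph{large} if $|E_i|>0$, and \emph{small} otherwise. Say that $1$ is large. Let $S^j$ be the union of the $\hat E^j_i$ with $i$ small. By strong convergence,
\begin{equation}\label{eq:small}
P(S^j)=o(\lambda_j^{n-1}).
\end{equation}
Let $w=\lim_j\rho_j^{-n}W^j$, and let $F$ be a Euclidean minimizer with volumes $w$. After a translation, the union $D$ of its chambers satisfies $B(0,s)\subset D\subset B(0,t)$ for some $0<s<t$. We proceed in three steps.

(a) \emph{There are many places to attach $F$.} Let $u_j(x)$ be the fraction of $B(x,s\rho_j)$ occupied by $\hat E^j_1$. The functions $u_j$ are continuous, and $u_j\circ\pi_j^{-1}\to1_{E_1}$ in $L^1$. Since $E_1$ is open and bounded, there are a closed ball $B\subset E_1$ and a vector $e$ such that $B+e$ is disjoint from $E_1$ and $Z=B+[0,1]e$ does not contain $q$. Then $\pi_j^{-1}(Z)\subset\{|x|\geq c\lambda_j\}$ for large $j$.

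For large $j$, the inequalities
\[
u_j(\pi_j^{-1}(\xi))>\tfrac12>u_j(\pi_j^{-1}(\xi+e))
\]
hold for $\xi$ in a subset of $B$ of measure at least $|B|/2$. By the intermediate value theorem, the projection of $\{u_j=\frac12\}\cap\pi_j^{-1}(Z)$ along $e$ has $(n-1)$-dimensional measure at least $c\lambda_j^{n-1}$. This level set therefore contains at least $c(\lambda_j/\rho_j)^{n-1}$ points at mutual distance at least $2t\rho_j$.

(b) \emph{One of them avoids the small chambers.} By \eqref{eq:small}, one of these points, $x_j$, satisfies $P(S^j;B(x_j,t\rho_j))=o(\rho_j^{n-1})$. A fixed fraction of this ball lies in $\hat E^j_1$, and hence outside $S^j$. The relative isoperimetric inequality, applied in $B(x_j,t\rho_j)$ and in $B(x_j,s\rho_j)$, gives
\begin{equation}\label{eq:place}
|S^j\cap B(x_j,t\rho_j)|=o(\rho_j^n),\qquad P(\hat E_1^j;B(x_j,s\rho_j))\geq c\rho_j^{n-1}.
\end{equation}

(c) \emph{Attaching $F$ there saves area.} Lay $x_j+\rho_jF$ over $E^j$, and call the result $G^j$. By \eqref{eq:overlay} and \eqref{eq:place},
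\[
A_g(G^j)\leq I_g(U^j)+I(W^j)-c\rho_j^{n-1}+o(\rho_j^{n-1}).
\]
Let $a^j_i=|E_i^j\cap(x_j+\rho_jD)|$ if $i$ is large, and $a_i^j=0$ if $i$ is small. Then $|a^j|\leq\rho_j^n$, and \eqref{eq:place} gives
\[
U^j+W^j=\Vol(G^j)+a^j+o(\rho_j^n).
\]
The clusters $\pi_j(\hat G^j)$ still converge to $E$ in $L^1$. Lemmas~\ref{lem:adjust} and~\ref{lem:holder} give $I_g(U^j+W^j)\leq A_g(G^j)+o(\rho_j^{n-1})$, and the claim follows.
\end{proof}

Apply Proposition~\ref{prop:attach} with $M=\R^n$. By scale invariance and an argument by contradiction, there is $c_0>0$ such that
\begin{equation}\label{eq:quant}
I(U+W)\leq I(U)+I(W)-c_0\min\{|U|,|W|\}^\alpha\qquad\text{for all }U,W.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Suppose that $|V^j|\to\infty$ and that $I_g(V^j)$ is not attained. Write $V^j=U^j+W^j$ as in Proposition~\ref{prop:split}(a). Then $W^j\neq0$ and
\[
I_g(V^j)=I_g(U^j)+I(W^j).
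\]
By Proposition~\ref{prop:attach}, we must have $|U^j|<|W^j|$ for all large $j$. So \eqref{eq:quant} gives
\[
I(V^j)-I_g(V^j)\leq I(U^j)-I_g(U^j)-c_0|U^j|^\alpha.
\]
The right side is bounded above. This is clear along subsequences on which $U^j$ is bounded, and it follows from Corollary~\ref{cor:blowdown} along those on which $|U^j|\to\infty$. The left side tends to infinity by Proposition~\ref{prop:upper}. This is a contradiction.
\end{proof}

\section{The position of large isoperimetric clusters}\label{sec:center}

In this section $\tau=n-2$. Let $E^j$ be isoperimetric clusters in $M$ with volumes $V^j$, and suppose that $\lambda_j=|V^j|^{1/n}\to\infty$. We pass to a subsequence with a limit tensor $h$ as in Lemma~\ref{lem:h}. For Euclidean minimizers $F$ we put
\[
\mathcal G(F)=\frac12\int_{\Sigma(F)}h(\nu,\nu).
\]

\begin{proposition}\label{prop:center}
After passing to a further subsequence, one of the following holds.
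\begin{enumerate}
\item[(a)] The blow-downs $\lambda_j^{-1}\hat E^j$ converge strongly to a Euclidean minimizer $E$. We have $\mathcal G(E)\geq\mathcal G(TE)$ for every rigid motion $T$, and
\[
I_g(V^j)\geq I(V^j)-\lambda_j\mathcal G(E)-o(\lambda_j).
\]
\item[(b)] We have $m\leq0$ and $I_g(V^j)\geq I(V^j)-o(\lambda_j)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:blowdown}, we may assume that $\lambda_j^{-1}\hat E^j-z_j$ converges strongly to a Euclidean minimizer $F$. By \eqref{eq:psi}, the functions $\lambda_j^{n-2}\psi(\lambda_jx,\nu)$ are bounded by $C|x|^{2-n}$. They converge to $-\frac12h(\nu,\nu)$ locally uniformly away from the origin.

Let $T$ be a rigid motion. The cluster $\lambda_jT(\lambda_j^{-1}\hat E^j-z_j)$ is congruent to $\hat E^j$, so it has area growth $\Theta$. Transplant it to $M$. By \eqref{eq:transplant} and Lemmas~\ref{lem:holder} and~\ref{lem:integrals},
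\begin{equation}\label{eq:competitor}
I_g(V^j)\leq A(\hat E^j)-\lambda_j\mathcal G(TF)+o(\lambda_j).
\end{equation}
We may assume that $z_j\to z$ or that $|z_j|\to\infty$. In the first case put $E=F+z$ and $\Gamma=\mathcal G(E)$. In the second case put $\Gamma=0$. In both cases, Lemmas~\ref{lem:growth} and~\ref{lem:integrals} give
\begin{equation}\label{eq:actual}
I_g(V^j)=A_g(E^j)=A(\hat E^j)-\lambda_j\Gamma+o(\lambda_j).
\end{equation}
Since $A(\hat E^j)\geq I(V^j)-C$, the stated lower bounds follow.

Comparing \eqref{eq:competitor} with \eqref{eq:actual}, we find $\Gamma\geq\mathcal G(TF)$ for every $T$. This completes the proof in the first case. Now let $\xi$ be a maximum point of $\varphi_F$. By Lemma~\ref{lem:h},
\[
\Gamma\geq\int\mathcal G(Q(F-\xi))\,dQ=(n-1)\omega m\max\varphi_F.
\]
In the second case $\Gamma=0$, so $m\leq0$ by Proposition~\ref{prop:potential}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
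Since $m>0$, alternative (a) holds. By Lemma~\ref{lem:h}, $\mathcal G(E-\xi)=(n-1)\omega m\,\varphi_E(\xi)$ for all $\xi$. So $\varphi_E$ attains its maximum at the origin. The last claim follows from Proposition~\ref{prop:potential}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
By Theorem~\ref{thm:MN} and \eqref{eq:gain}, every Euclidean minimizer $F$ satisfies
\begin{equation}\label{eq:G}
\mathcal G(F-\xi)=(n-1)\omega m\,\varphi_F(\xi).
\end{equation}

Suppose that $m>0$. Then alternative (a) of Proposition~\ref{prop:center} holds. By \eqref{eq:G}, $\varphi_E$ attains its maximum at the origin. The statement about the position of $E$ follows from Proposition~\ref{prop:shell}.

It suffices to prove \eqref{eq:expansion} along a subsequence of an arbitrary sequence $V^j$ with $\lambda_j=|V^j|^{1/n}\to\infty$. We may assume that $\lambda_j^{-n}V^j\to v$. Propositions~\ref{prop:upper} and~\ref{prop:shell} give $R(V^j)/\lambda_j\to R(v)>0$ and
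\[
I_g(V^j)\leq I(V^j)-\tfrac{(n-1)\omega}{2}m\lambda_jR(v)+o(\lambda_j).
\]
If $m>0$, minimizers exist by Theorem~\ref{thm:exist}. Proposition~\ref{prop:center}(a) and \eqref{eq:G} then give the reverse inequality.

Now let $m\leq0$. Write $V^j=U^j+W^j$ as in Proposition~\ref{prop:split}(a). We claim that $I_g(U^j)\geq I(U^j)-o(\lambda_j)$ along a subsequence. This is trivial if $U^j$ has a bounded subsequence. Otherwise it follows from Proposition~\ref{prop:center} applied to $U^j$, because $\mathcal G\leq0$ by \eqref{eq:G} and \eqref{eq:shell}. Therefore
\[
I(V^j)\geq I_g(V^j)\geq I(U^j)+I(W^j)-o(\lambda_j)\geq I(V^j)-o(\lambda_j).\qedhere
\]
\end{proof}

When $m>0$, in both theorems the origin lies in an open chamber of the limit, by Proposition~\ref{prop:potential}. If no chamber disappears in the limit, the corresponding chamber in $M$ has no holes near the compact part.

\begin{proposition}\label{prop:contain}
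Suppose that $\lambda_j^{-1}\hat E^j\to E$ strongly, that all chambers of $E$ are non-empty, and that $0\in E_1$. Let $0<\eps<\dist(0,\partial E_1)$. Then $E_1^j$ contains $B_{\eps\lambda_j}$, up to a null set, for all large $j$.
\end{proposition}

\begin{proof}
Choose $\eps'$ with $\eps<\eps'<\dist(0,\partial E_1)$, and let $\mu_j(r)=|B_r\setminus E_1^j|$. Then $\mu_j(\eps'\lambda_j)=o(\lambda_j^n)$. Suppose that $\mu_j(\eps\lambda_j)>0$ along a subsequence. Then
\[
\int_{\eps\lambda_j}^{\eps'\lambda_j}\mu_j^{-\alpha}\mu_j'\,dr\leq n\,\mu_j(\eps'\lambda_j)^{1/n}=o(\lambda_j).
\]
So there are radii $r_j$ in this interval at which the usual slicing formulas hold and $\mu_j'(r_j)=o(\mu_j(r_j)^\alpha)$. Let $G^j$ be obtained from $E^j$ by assigning all of $B_{r_j}$ to the first chamber. Applying \eqref{eq:isop} to $B_{r_j}\setminus E^j_1$, we get
\[
A_g(G^j)\leq A_g(E^j)-c\mu_j(r_j)^\alpha+C\mu_j'(r_j).
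\]
The volume vector has changed by at most $2\mu_j(r_j)$, and the blow-downs of $G^j$ still converge to $E$. By Lemma~\ref{lem:adjust}, $I_g(V^j)\leq A_g(G^j)+o(\mu_j(r_j)^\alpha)<A_g(E^j)$ for large $j$. This is a contradiction.
\end{proof}

\appendix

\section{Convergence of singular integrals}\label{app:integrals}

\begin{lemma}\label{lem:integrals}
Let $F^j$ be Euclidean clusters with bounded areas and area growth $\Theta$. Let $\Psi_j(x,\nu)$ be Borel functions that are even in $\nu$ and satisfy $|\Psi_j|\leq C|x|^{2-n}$. Suppose that they converge, locally uniformly for $x\neq0$, to a continuous function $\Psi$. If $F^j\to F$ strongly, then
\[
\int_{\Sigma(F^j)}\Psi_j\,d\HH\to\int_{\Sigma(F)}\Psi\,d\HH.
\]
If instead the area of $F^j$ in every fixed ball tends to zero, then the integrals tend to zero.
\end{lemma}

\begin{proof}
Summing over dyadic annuli shows that $\{|x|<\eps\}$ contributes at most $C\Theta\eps$. The set $\{|x|>1/\eps\}$ contributes at most $C\eps^{n-2}A(F^j)$. By lower semicontinuity, the same bounds hold for $F$. We may therefore multiply all integrands by a cut-off function with compact support in $\R^n\setminus\{0\}$, and then replace $\Psi_j$ by $\Psi$. The second claim is now clear. For the first, write the integral over $\Sigma(F^j)$ as half the sum of the integrals over $\partial^*F_i^j$ for $0\leq i\leq k$. Since $P(F_i^j)\to P(F_i)$, Reshetnyak's continuity theorem \cite[Chapter 20]{Maggi} applies to each term.
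\end{proof}

\section{H\"older continuity of the profile}\label{app:holder}

\begin{proof}[Proof of Lemma~\ref{lem:holder}]
Let $E$ be a cluster. It suffices to show that $|E_i|$ can be raised by any $t>0$, or lowered by any $t\in(0,|E_i|]$, at a cost in area of at most $Ct^\alpha$ and without changing the other volumes.

To raise it, take a coordinate ball of volume $2t$ so far out that at least half of it lies in $E_0$. Shrink the ball until its intersection with $E_0$ has volume $t$, and add this intersection to $E_i$. The cost is at most the area of the boundary sphere.

To lower it, fix a smooth embedding $\iota:M\to\R^N$ that equals $(x,0)$ outside a compact set. It is Lipschitz, and there is $\Lambda$ such that $|\iota^{-1}(Q)|\leq\Lambda l^n$ for every cube $Q$ of any side length $l$. Choose $l$ with $\Lambda l^n=t/4$. Identify $E_i$ with its set of points of density one. By the coarea formula, there is a translate of the grid of cubes of side $l$ such that
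\[
\sum_Qb_Q\leq\frac{C_1|E_i|}{l},\qquad\text{where } b_Q=\HH_g(E_i\cap\iota^{-1}(\partial Q)).
\]
Let $E_Q=E_i\cap\iota^{-1}(Q)$. The pieces with $b_Q\leq2C_1|E_Q|/l$ have total volume at least $|E_i|/2\geq t/2$, and each has volume at most $t/4$. So finitely many of them have total volume between $t/4$ and $t/2$. Move these to $E_0$. This increases the area by at most the sum of their $b_Q$, which is at most $C_1t/l=Ct^\alpha$.

The volume that remains to be removed is at most $3t/4$. Repeat the step with this remainder in place of $t$. The costs are bounded by a geometric series with sum $Ct^\alpha$. The resulting clusters converge in $L^1$, and lower semicontinuity of area completes the proof.
\end{proof}

\end{document}
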